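\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cat}{\operatorname{cat}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{comparison}[theorem]{Comparison}
\numberwithin{equation}{section}

\begin{document}

\title{Lusternik--Schnirelmann category and bifurcations\\ for potential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the alternative theorems of Rabinowitz and Fadell--Rabinowitz with the equivariant Lusternik--Schnirelmann category in place of a cohomological index. The result holds for every compact Lie group and every representation on the kernel, under hypotheses weaker than those of Lu's theorem for non-$C^2$ functionals. When critical levels are counted with their Lusternik--Schnirelmann multiplicity, the bound is optimal for every representation. We also give an estimate for arbitrary changes of the Morse index.
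\end{abstract}

\section{Introduction}

Consider a real Hilbert space $H$ with an orthogonal action of a compact Lie group $G$, possibly trivial, and a family of invariant functionals $\cL_\lambda$ having $0$ as a critical point. We count the orbits of small nonzero solutions of
\begin{equation}\label{e:1}
\nabla\cL_\lambda(u)=0
\end{equation}
for each fixed $\lambda$ near a value $\lambda^*$ at which the Hessian at $0$ has a finite-dimensional kernel $V\ne\{0\}$.

In the classical situation $\lambda$ is real, and the Morse index changes by $\dim V$ at the isolated eigenvalue $\lambda^*$. Then either $0$ is not an isolated solution for $\lambda=\lambda^*$, or there are at least $n^-$ orbits for each $\lambda$ slightly below $\lambda^*$ and at least $n^+$ for each $\lambda$ slightly above it, with a lower bound on $n^-+n^+$. Rabinowitz \cite{Ra} proved $n^-+n^+\ge2$ for trivial $G$; see \cite{IS,Can} for less regular functionals. Fadell and Rabinowitz \cite{FR1,FR2} obtained the bound $\dim V$ for $G=\{\pm{\rm id}\}$, and $\frac12\dim V$ for $G=S^1$ with $V^G=\{0\}$. Bartsch and Clapp \cite{BC} and Bartsch \cite[\S7.5]{Ba} treated general groups by means of a cohomological length $\ell(SV)$ of the unit sphere $SV$. Lu \cite[Theorems 4.2, 5.9, 5.12]{Lu1} extended these theorems to classes of non-$C^2$ functionals arising in quasi-linear problems, and refined them in \cite{Lu2}. Cup-lengths are also the tool in recent applications such as \cite{BBM}.

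If one prescribes the norm of $u$ instead of $\lambda$, as B\"ohme \cite{Bo} and Marino \cite{Mar} did, the natural bound is the equivariant category $\cat_G(SV)$. It is at least as large as any such length. Our aim is to prove this bound for prescribed $\lambda$:
\begin{equation}\label{e:2}
n^-+n^+\ \ge\ \cat_G(SV)\qquad\text{for every $G$ and every $V$.}
\end{equation}
This is Corollary~\ref{cor:full}. It is a special case of Theorem~\ref{th:main}, which requires neither an isolated eigenvalue, nor finite Morse indices, nor any assumption on their change. Theorem~\ref{th:sharp} shows that \eqref{e:2}, in the form in which we prove it, cannot be improved for any $V$.

({\bf Notations.} $B_E(0,r)$, $\bar B_E(0,r)$ and $SE$ are the open ball, the closed ball and the unit sphere of a normed space $E$. The fixed point set of a subgroup $K$ in $M$ is $M^K$. We write $\mathscr L_s(H)$ for the bounded self-adjoint operators. Category is not normalized, so an orbit has category one.)

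\begin{hypothesis}\label{h:1}
Let $U\subset H$ be an invariant open neighborhood of $0$, and $\lambda^*$ a point of a topological space $\Lambda$. The functionals $\cL_\lambda\in C^1(U,\R)$, $\lambda\in\Lambda$, are invariant, $\cL_\lambda(0)=0$, $\nabla\cL_\lambda(0)=0$, and:
\begin{enumerate}
\item[(H1)] The map $(\lambda,u)\mapsto\nabla\cL_\lambda(u)$ is continuous.
\item[(H2)] There are $B_\lambda\in\mathscr L_s(H)$ with $t^{-1}\nabla\cL_\lambda(tu')\to B_\lambda u$ as $t\to0+$ and $u'\to u$. The space $V={\rm Ker}\,B_{\lambda^*}$ has finite positive dimension.
\item[(H3)] Let $H^\pm$ be the positive and negative spectral subspaces of $B_{\lambda^*}$, and let $J=\pm{\rm id}$ on $H^\pm$. There is $a>0$ such that
$$(\nabla\cL_\lambda(u)-\nabla\cL_\lambda(u'),J(u-u'))\ge a\|u-u'\|^2$$
whenever $\lambda$ is near $\lambda^*$, $u,u'$ are near $0$, and $u-u'\in V^\perp$.
\end{enumerate}
\end{hypothesis}

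These conditions hold for a $C^2$ family whose Hessian at $(\lambda^*,0)$ is Fredholm and not invertible. By Proposition~\ref{p:Lu} they also follow from the next hypothesis. It covers the setting of \cite[Theorems 4.2, 5.9]{Lu1}, where $X=H$ is required.

\begin{hypothesis}\label{h:2}
Let $\Lambda=\R$ and $\cL_\lambda=\cL-\lambda\widehat\cL$, where $\cL,\widehat\cL\in C^1(U,\R)$ are invariant and vanish at $0$ together with their gradients. Let $X$ be a dense subspace of $H$.
\begin{enumerate}
\item[(a)] At each $x\in U\cap X$ the map $\nabla\cL$ has a G\^ateaux derivative $P(x)+Q(x)$, with $P(x),Q(x)\in\mathscr L_s(H)$ and $Q(0)$ compact. As $\|x\|\to0$ we have $P(x)\to P(0)$ strongly and $Q(x)\to Q(0)$ in norm. Moreover $P(x)\ge C_0\,{\rm id}$ for some $C_0>0$ and all small $x$.
\item[(b)] The map $\nabla\widehat\cL$ has a G\^ateaux derivative $\widehat\cL'':U\to\mathscr L_s(H)$, norm continuous at $0$. The operator $\lambda^*\widehat\cL''(0)$ is compact, and $P(0)+Q(0)-\lambda^*\widehat\cL''(0)$ has a nonzero kernel.
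\end{enumerate}
\end{hypothesis}

Here is the idea of the proof. After a reduction we have functions $f_\lambda$ on a ball in $V$. If $0$ is a local extremum of $f_{\lambda^*}$, then \eqref{e:2} is ordinary Lusternik--Schnirelmann theory. If it is a saddle, the solutions on the two sides of $\lambda^*$ must be counted together. The earlier proofs do this through a cohomological property: a set separating the ends of a cylinder has an index at least that of the base. We avoid this property. Instead we remove from a ball the trajectories which escape from the origin, and compare the complement with its part near the origin. The inclusion of the latter need not be a homotopy equivalence, but the defect can be removed after one suspension. A covering by two sets corresponds to a section of a fibrewise join, as in the work of Schwarz \cite{Sch}, and the join supplies that suspension.

Section~\ref{s:2} fixes the terminology and proves a lemma on joins. Section~\ref{s:3} treats the finite-dimensional problem. Section~\ref{s:4} contains the bifurcation theorems, their optimality and comparisons with earlier work. The reduction is carried out in the Appendix.

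\section{Preliminary notions and lemmas}\label{s:2}

In Sections~\ref{s:2} and \ref{s:3}, $V$ is an orthogonal $G$-module of dimension $n\ge1$. Put $\dot V=V\setminus\{0\}$ and $D_s=B_V(0,s)\setminus\{0\}$.

For invariant sets $A,A'\subset\dot V$, write $A\preceq A'$ if the inclusion $A\to\dot V$ is $G$-homotopic to a map with values in $A'$. Call $A$ {\bf categorical} if $A\preceq O$ for some orbit $O$. Let $\cat(A)$ be the least number of categorical open subsets of $\dot V$ needed to cover $A$. By radial retraction, $\cat(SV)$ is the usual equivariant category $\cat_G(SV)$ of \cite{Mz,CP}. Orbits have invariant tubular neighborhoods, so $A$ contains at least $\cat(A)$ orbits.

A family $(A_1,\dots,A_m)$ of invariant subsets of $\dot V$ {\bf spans} if $SV$ has an invariant open cover $U_1,\dots,U_m$ with $U_i\preceq A_i$. Empty $U_i$ are allowed. In the spirit of the relative categories of \cite{CP}, define
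$$\kappa(A)=\min\{m\mid (A,O_1,\dots,O_m)\text{ spans for some orbits }O_1,\dots,O_m\}.$$
Then $0=\kappa(SV)\le\kappa(A)\le\kappa(\emptyset)=\cat_G(SV)$. For a submodule $W$ we have $V\setminus W^\perp\preceq SW$, so $(SW,SW^\perp)$ spans.

\begin{lemma}\label{l:sub}
Suppose that $(A,\mathcal Y)$ spans, where $\mathcal Y$ is a finite family. If $A$ is covered by relatively open invariant sets $A_i\preceq A_i'$, $1\le i\le l$, then $(A_1',\dots,A_l',\mathcal Y)$ spans.
\end{lemma}

\begin{proof}
Let $U_0$ be the member of the cover belonging to $A$, and let $u:U_0\to A$ be $G$-homotopic to the inclusion. Replace $U_0$ by the sets $u^{-1}(A_i)$.
\end{proof}

Let $M\subset M_1\subset M_2$ be spaces. We say that $(M_1,M)$ {\bf compresses in} $M_2$ if, for all $q\ge0$, every map $(\mathbb D^q,\partial\mathbb D^q)\to(M_1,M)$ is homotopic in $M_2$, relative to $\partial\mathbb D^q$, to a map into $M$. As usual it is enough to find a homotopy through maps of pairs. The property is invariant under weak equivalences of triples.

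\begin{lemma}\label{l:join}
Let $\Gamma$ be a contractible metric space with open subsets $F_1\subset F_2$, $\Delta$ and $E$. Suppose that $\Delta$ is contractible, $E\ne\emptyset$, $F_1\cap\Delta=F_2\cap\Delta=:F$, and the inclusion $F_1\cup\Delta\to F_2\cup\Delta$ is null-homotopic. Put
$$\Theta(F')=(F'\times\Gamma)\cup(\Gamma\times E)\qquad\text{for open }F'\subset\Gamma.$$
Then $(\Theta(F_1),\Theta(F))$ compresses in $\Theta(F_2)$.
\end{lemma}

\begin{proof}
If $F=\emptyset$, the open sets $F_2$ and $\Delta\ne\emptyset$ are disjoint. The null-homotopy then forces $F_1=\emptyset$, and there is nothing to prove.

Let $F\ne\emptyset$. A union of two open sets in a metric space is naturally homotopy equivalent to the double mapping cylinder of the inclusions of their intersection \cite[Proposition 4G.2]{Ha}. Hence $\Theta(F')$ is naturally equivalent to the join $F'*E$, and $F_i\cup\Delta$ to the mapping cone $M_i=F_i\cup{\rm C}F\subset{\rm C}F_i$. We may replace $F,F_1,F_2,E$ by the realizations of their singular complexes, choose base vertices in $F$ and $E$, and use reduced cones. The natural map $F'*E\to\Sigma F'\wedge E$ is then a homotopy equivalence. So it suffices to deform the inclusion $\Sigma F_1\to\Sigma F_2$ into $\Sigma F$, relative to $\Sigma F$: this deformation can be smashed with $E$.

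The inclusion $M_1\to M_2$ is null-homotopic, so it extends to a map $u:{\rm C}F_1\to M_2$. Since ${\rm C}F_2$ is contractible, the inclusion ${\rm C}F_1\to{\rm C}F_2$ is homotopic to $u$ relative to $M_1$. As $F_1\subset M_1$, this homotopy descends to one of maps from $\Sigma F_1={\rm C}F_1/F_1$ to $\Sigma F_2={\rm C}F_2/F_2$. It is stationary on $M_1/F_1=\Sigma F$ and ends in $M_2/F_2=\Sigma F$.
\end{proof}

\section{Finite-dimensional results}\label{s:3}

\subsection{An exchange lemma}

In the application of the next lemma, $R$ will be a union of trajectories issuing from $C$.

\begin{lemma}\label{l:ex}
Let $0<\epsilon<r_0<\dots<r_n$. Let $C\subset\epsilon SV$ and $R\subset V\setminus B_V(0,\epsilon)$ be compact invariant sets with $C\subset R$. Assume:
\begin{enumerate}
\item[\rm(E1)] Each $x\in R$ lies on a path in $R\cap V^{G_x}$ from $C$ to a point of norm at least $r_0$.
\item[\rm(E2)] For each $j<n$ there is a $G$-homotopy $h_t:\dot V\to\dot V$, $0\le t\le1$, with $h_0={\rm id}$,
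$$h_t(D_{r_j}\setminus R)\subset D_{r_{j+1}}\setminus R\quad\text{and}\quad h_1(D_{r_j})\subset D_{r_{j+1}}\setminus R.$$
\end{enumerate}
Put $R'=R\cup(0,1]C$, $Z_j=D_{r_j}\setminus R'$ and $A=D_\epsilon\setminus R'$. If $Y\subset\dot V$ is open and invariant and $(Z_0,Y)$ spans, then $(A,Y)$ spans.
\end{lemma}

\begin{proof}
For an open invariant $Z\subset\dot V$ consider the $G$-space
$$\mathcal P(Z)=\{(\omega_1,\omega_2)\in C([0,1],\dot V)^2\mid\omega_1(0)=\omega_2(0),\text{ and }\omega_1(1)\in Z\text{ or }\omega_2(1)\in Y\},$$
and let $p(\omega_1,\omega_2)=\omega_1(0)$. Fix an invariant open cover $SV=U_1\cup U_2$ with $U_1\preceq Z_0$ and $U_2\preceq Y$.

\smallskip\noindent
{\bf Step 1} ({\it For each closed subgroup $K$ and each $j<n$, the pair $(\mathcal P(Z_j)^K,\mathcal P(A)^K)$ compresses in $\mathcal P(Z_{j+1})^K$}).
Let $\alpha$ map $(\mathbb D^q,\partial\mathbb D^q)$ to this pair, and put $x_0=p\alpha(0)$. For $0\le s\le1$, prefix both paths of $\alpha(y)$ with the path $t\mapsto p\alpha(ty)$, $1-s\le t\le1$. End points do not change, so this is a homotopy of maps of pairs. We may therefore assume that all paths start at $x_0$.

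Let $M$ be the component of $\dot V^K$ containing $x_0$, and $\Gamma$ the contractible space of paths in $M$ starting at $x_0$. For open $Z\subset\dot V$ put $\widehat Z=\{\omega\in\Gamma\mid\omega(1)\in Z\}$. The fibre of $\mathcal P(Z)^K$ over $x_0$ is $\Theta(\widehat Z)$, formed with $E=\widehat Y$. Each $\widehat D_s$ is contractible, being a homotopy fibre of the homotopy equivalence $D_s\cap M\to M$.

{\it Case $Y\cap M\ne\emptyset$.} We have $Z_j\cap D_\epsilon=A$ and $Z_j\cup D_\epsilon=D_{r_j}\setminus R$, and likewise for $j+1$. By (E2), the maps
$$\omega\longmapsto\bigl(s\mapsto h_{ts}(\omega(s))\bigr),\qquad0\le t\le1,$$
deform the inclusion $\widehat Z_j\cup\widehat D_\epsilon\to\widehat Z_{j+1}\cup\widehat D_\epsilon$ to a map which extends over the contractible space $\widehat D_{r_j}$. So this inclusion is null-homotopic, and Lemma~\ref{l:join} applies with $\Delta=\widehat D_\epsilon$.

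{\it Case $Y\cap M=\emptyset$.} Equivariant deformations keep points of $M$ in $M$. Hence $SV\cap M\subset U_1$, and the inclusion of $SV\cap M$ is homotopic in $M$ to a map $u$ into $Z_0\cap M$. We claim that $R'\cap M=\emptyset$. Otherwise (E1) gives a path in $(R'\cap M)\cup\{0\}$ from $0$ to a point $y$ with $|y|\ge r_0$. If $\dim V^K=1$, this path covers $D_{r_0}\cap M$, so $Z_0\cap M$ is empty and $u$ cannot exist. If $\dim V^K\ge2$, then $u$ has degree $1$ about $0$ and degree $0$ about $y$, although the path avoids its image. This proves the claim.

It follows that $\widehat A=\widehat D_\epsilon$ and $\widehat Z_j=\widehat D_{r_j}$. Thus $\Theta(\widehat A)=\widehat A\times\Gamma$ and $\Theta(\widehat Z_j)=\widehat Z_j\times\Gamma$ are both contractible, and $\alpha$ compresses.

\smallskip\noindent
{\bf Step 2} ({\it Induction over skeleta}).
Let $\gamma_i:U_i\times[0,1]\to\dot V$ be the given deformations. Choose continuous invariant functions $\chi_i:SV\to[0,1]$ with support in $U_i$ and $\max(\chi_1,\chi_2)=1$. The paths $t\mapsto\gamma_i(x,t\chi_i(x))$, taken constant for $x\notin U_i$, define a $G$-map $s_0:SV\to\mathcal P(Z_0)$ with $ps_0(x)=x$.

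By Illman's theorem \cite{Il}, $SV$ is a finite $G$-CW complex. Its cells are of the form $G/K\times\mathbb D^q$ with $q\le n-1$. Suppose that $s_q:SV\to\mathcal P(Z_q)$ maps the $(q-1)$-skeleton into $\mathcal P(A)$. Apply Step 1 to each $q$-cell, and extend the resulting $G$-homotopy over $SV$. We obtain $s_{q+1}:SV\to\mathcal P(Z_{q+1})$, which maps the $q$-skeleton into $\mathcal P(A)$.

Thus $s_n$ takes values in $\mathcal P(A)$ and is $G$-homotopic to $s_0$ in $\mathcal P(Z_n)$. Its two end point maps $u_1,u_2:SV\to\dot V$ are therefore $G$-homotopic to the inclusion, and $SV=u_1^{-1}(A)\cup u_2^{-1}(Y)$.
\end{proof}

\subsection{Perturbations of an isolated critical point}

Let $\mathcal C_r$ be the set of invariant $f\in C^1(\bar B_V(0,r),\R)$ with $f(0)=0$ and $\nabla f(0)=0$. For $f\in\mathcal C_r$ let $K_c$ be the critical set at level $c$, and put
\begin{equation}\label{e:m}
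m^+(f)=\sum_{c>0}\cat(K_c),\qquad m^-(f)=\sum_{c<0}\cat(K_c).
\end{equation}
Then $f$ has at least $m^+(f)$ critical orbits at positive levels and at least $m^-(f)$ at negative levels. We say that $f$ {\bf increases} (resp.\ {\bf decreases}) {\bf along} a submodule $W$ if $f'(x)x>0$ (resp.\ $<0$) for all small $x\in W\setminus\{0\}$.

\begin{theorem}\label{th:fin}
Let $f_0\in\mathcal C_r$ have no nonzero critical point. There exist $\eta>0$ and an invariant set $T\subset\dot V$ with the following property. Let $f\in\mathcal C_r$ satisfy $\|f-f_0\|_{C^1}<\eta$, let $W$ be a submodule, and let $\mathcal Y$ be a finite family of invariant subsets of $\dot V$. For each critical value $c\ne0$ of $f$, let $N_c\subset\dot V$ be an invariant open neighborhood of $K_c$.
\begin{enumerate}
\item[\rm(a)] Suppose that $f$ decreases along $W$ and has finitely many negative critical values. If $(SW,\mathcal Y)$ spans, so does $(T,\mathcal Y,(N_c)_{c<0})$.
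\item[\rm(b)] Suppose that $f$ increases along $W^\perp$ and has finitely many positive critical values. If $(T,\mathcal Y)$ spans, so does $(SW,\mathcal Y,(N_c)_{c>0})$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Step 1} ({\it Constants}). For $0<s\le r$ put
$$e(s)=\frac{s}{16}\min\{|\nabla f_0(x)|\mid s/4\le|x|\le r\}>0.$$
Note that $e(s)/s$ is nondecreasing. Let $r_{n+1}=r$. For $j=n,\dots,0$ successively, put $c_j=e(r_{j+1})/2$ and choose $0<r_j<r_{j+1}/4$ so that $|f_0|<c_j/2$ on $\bar B_V(0,r_j)$. With $\delta=e(r_0)/4$ we have $2\delta<c_0<\dots<c_n$. Define
$$T=\{x\in D_{r_0}\mid f_0(x)<-\delta\}.$$
Choose $0<\eta<\delta$ so that every $f$ as in the statement satisfies $|\nabla f|\ge\frac12|\nabla f_0|$ for $|x|\ge r_0/4$. Then also
\begin{equation}\label{e:level}
f<0\ \text{ on }T,\qquad |f|<c_j\ \text{ on }\bar B_V(0,r_j)\quad(0\le j\le n).
\end{equation}
In particular all critical values of $f$ lie in $(-c_0,c_0)$.

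\smallskip\noindent
{\bf Step 2} ({\it A flow}). Let $\Omega=\{x\in B_V(0,r)\mid\nabla f(x)\ne0\}$. Let $E\subset D_{r_0/4}$ be a compact invariant set, possibly empty, on which $f'(x)x>0$. There is an equivariant $C^1$ vector field $v$ on $V$, vanishing outside $\Omega$, such that
\begin{itemize}
\item $f'(x)v(x)>0$ for $x\in\Omega$;
\item $f'(x)v(x)\ge\frac12|\nabla f(x)||v(x)|$ for $r_0/4\le|x|\le r$;
\item $v(x)$ is a positive multiple of $x$ for $x\in E$.
\end{itemize}
Indeed, on a small ball about $x_0\in\Omega$ these conditions are met by the field $x$ if $x_0\in E$, and by the constant field $\nabla f(x_0)$ otherwise. Cover $\Omega$ by countably many such balls. Multiply the fields by bump functions positive on these balls, small enough for the sum to converge in $C^1$, and average the sum over $G$. The conditions are preserved, since they define invariant convex cones.

The flow $\phi_t$ of $v$ is complete and preserves $\dot V$ and $B_V(0,r)$. The function $f$ increases strictly along nonconstant trajectories. For $r_0\le s\le r$, the second condition and the choice of $\eta$ give:
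\begin{equation}\label{e:cross}
\text{$f$ varies by at least $e(s)$ on a trajectory joining $\{|x|\le s/4\}$ and $\{|x|\ge s/2\}$.}
\end{equation}

\smallskip\noindent
{\bf Step 3} ({\it Trapped trajectories}). Suppose that $f$ has finitely many positive critical values, and that $f>0$ on a compact invariant set $S_0\subset D_{r_0/4}$. We show that there are times $t_c,\tau>0$ such that
\begin{equation}\label{e:exit}
f\circ\phi_\tau>c_n\quad\text{on}\quad C:=S_0\setminus\bigcup_{c>0}\phi_{t_c}^{-1}(N_c).
\end{equation}
The function $l(x)=\sup_{t\ge0}f(\phi_tx)$ is lower semicontinuous on $S_0$. If $l(x)\le c_n$, the forward trajectory of $x$ stays in $B_V(0,r/2)$ by \eqref{e:cross}.

Let $S'\subset S_0$ be nonempty and compact, with $l\equiv c\le c_n$ on $S'$. By Dini's theorem, $f\circ\phi_t\to c$ uniformly on $S'$. If $y$ is a limit of points $\phi_{t_i}x_i$ with $x_i\in S'$ and $t_i\to\infty$, then $f(\phi_sy)=c$ for all $s$, and so $y\in K_c$. Hence $c$ is a positive critical value, and $\phi_t(S')\subset N_c$ for large $t$.

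Now choose the $t_c$ in increasing order of $c$, applying this to the compact set
$$\{x\in S_0\mid l(x)\le c\}\setminus\bigcup_{0<c'<c}\phi_{t_{c'}}^{-1}(N_{c'}),$$
on which $l\equiv c$ by induction. On the remaining compact set $C$ we have $l>c_n$, which yields $\tau$. The same argument applies to $-f$ and the reversed flow.

\smallskip\noindent
{\bf Step 4} ({\it Proof of} (a)). The case $W=\{0\}$ is trivial. Otherwise take $E=\emptyset$ and $S_0=\rho SW$, with $\rho<r_0/4$ so small that $-2\delta<f<0$ on $S_0$. By Step 3 for $-f$, the set $S_0$ is covered by relatively open invariant sets deformable into the $N_c$, $c<0$, and by
$$U_0=\{x\in S_0\mid f(\phi_{-\tau}x)<-2\delta\}.$$
The backward trajectory of $x\in U_0$ meets the level $-2\delta$ at a unique time, which depends continuously on $x$. By \eqref{e:cross} with $s=r_0$, the meeting point lies in $D_{r_0/2}$. There $f_0<-2\delta+\eta<-\delta$. Thus $U_0\preceq T$. Since $SW\preceq S_0$, Lemma~\ref{l:sub} gives (a).

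\smallskip\noindent
{\bf Step 5} ({\it Proof of} (b)). The case $W=V$ is trivial. Otherwise choose $0<\epsilon<\rho<r_0/4$ so that $f'(x)x>0$ for $x\in W^\perp$ with $0<|x|\le\rho$, and
\begin{equation}\label{e:eps}
\max_{|x|\le\epsilon}f(x)<\min_{x\in\rho SW^\perp}f(x).
\end{equation}
Take $E=\{x\in W^\perp\mid\epsilon\le|x|\le\rho\}$ and $S_0=\epsilon SW^\perp$. With $C$ and $\tau$ from \eqref{e:exit}, put
$$R=\bigcup_{0\le t\le\tau}\phi_t(C),\qquad R_\infty=\bigcup_{t\ge0}\phi_t(C).$$
A trajectory from $C$ moves radially until it reaches $\rho SW^\perp$. So by \eqref{e:eps}, $R$ misses $B_V(0,\epsilon)$. By \eqref{e:level} and \eqref{e:exit}, $\phi_t(C)$ misses $\bar B_V(0,r_n)$ for $t\ge\tau$. Hence $R$ and $R_\infty$ agree in $D_{r_n}$. The flow preserves isotropy groups, so (E1) holds.

To verify (E2), fix $j<n$. Take a smooth radial function $0\le\chi\le1$ with support in $B_V(0,r_{j+1})$, equal to $1$ on $\bar B_V(0,r_{j+1}/2)$. The flow $\theta_t$ of $\chi v$ preserves $D_{r_{j+1}}$, and $\theta_t(R_\infty)\subset R_\infty$ for $t\ge0$. Therefore $\theta_{-t}$ maps $D_{r_{j+1}}\setminus R$ into itself for $t\ge0$.

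Suppose that $f(\theta_\tau y)<c_j$ for some $y\in R_\infty$. The arc $\{\theta_ty\mid0\le t\le\tau\}$ is part of a $\phi$-trajectory from $C$, and $f<c_j$ on it. By \eqref{e:cross} it lies in $B_V(0,r_{j+1}/2)$, where $\chi=1$. So $\theta_\tau y=\phi_\tau y$, contradicting \eqref{e:exit}. In view of \eqref{e:level}, this shows that $\theta_\tau(R_\infty)$ misses $D_{r_j}$. Equivalently, $\theta_{-\tau}(D_{r_j})$ misses $R_\infty$. Thus $h_t=\theta_{-t\tau}$ satisfies (E2).

We use the notation of Lemma~\ref{l:ex}. Since $f>0$ on $R'$ and $f<0$ on $T$, we have $T\subset Z_0$. Let $U_0,U_1,\dots,U_l$ be a cover showing that $(T,\mathcal Y)$ spans, with $U_0\preceq T$, and let $Y=(0,\infty)\cdot(U_1\cup\dots\cup U_l)$. Then $(Z_0,Y)$ spans. By Lemma~\ref{l:ex}, $(A,Y)$ spans, and by Lemma~\ref{l:sub}, so does $(A,\mathcal Y)$.

Finally let $\pi(x)=\epsilon x/|x|$. If $x\in A\cap W^\perp$, then $\pi(x)\in S_0\setminus C$. Hence $A$ is covered by the open invariant sets
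$$A\setminus W^\perp\preceq SW\qquad\text{and}\qquad A\cap(\phi_{t_c}\circ\pi)^{-1}(N_c)\preceq N_c\quad(c>0).$$
One more application of Lemma~\ref{l:sub} proves (b).
\end{proof}

\begin{corollary}\label{cor:fin}
For $f_0$ as in Theorem~\ref{th:fin} there is an integer $k$, $0\le k\le\cat_G(SV)$, such that all $f\in\mathcal C_r$ sufficiently $C^1$-close to $f_0$ and all submodules $W$ satisfy
\begin{align*}
m^-(f)&\ge k-\kappa(SW)&&\text{if $f$ decreases along $W$,}\\
m^+(f)&\ge\kappa(SW)-k&&\text{if $f$ increases along $W^\perp$.}
\end{align*}
\end{corollary}

\begin{proof}
Put $k=\kappa(T)$. We may assume that the left side under consideration is finite. Let $N_c$ be a union of $\cat(K_c)$ categorical open sets covering $K_c$. Let $\mathcal Y$ consist of $\kappa(SW)$ suitable orbits in (a), and of $k$ suitable orbits in (b). With Lemma~\ref{l:sub} we obtain $k\le\kappa(SW)+m^-(f)$ and $\kappa(SW)\le k+m^+(f)$, respectively.
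\end{proof}

\section{Bifurcation results of Rabinowitz and Fadell--Rabinowitz type}\label{s:4}

\subsection{The main theorem}

Assume Hypothesis~\ref{h:1}, and let $\lambda$ be near $\lambda^*$. Proposition~\ref{p:red} provides, for small $r$, reduced functions $f_\lambda\in\mathcal C_r$. Their critical points correspond to the small solutions of \eqref{e:1}, equivariantly and with the same critical values. We put $m^\pm(\lambda)=m^\pm(f_\lambda)$.

For each $z\in V$ there is a unique $\Psi_\lambda z\in V^\perp$ such that
$$L_\lambda z:=B_\lambda(z+\Psi_\lambda z)\in V.$$
The operator $L_\lambda$ is self-adjoint and equivariant. Denote its negative, null and positive spaces by $V^-_\lambda$, $V^0_\lambda$ and $V^+_\lambda$. If $\dim H^-<\infty$, the Morse index $\mu_\lambda$ and the nullity $\nu_\lambda$ of $B_\lambda$ satisfy
\begin{equation}\label{e:index}
\mu_\lambda=\mu_{\lambda^*}+\dim V^-_\lambda,\qquad\nu_\lambda=\dim V^0_\lambda.
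\end{equation}
These facts are also proved in Proposition~\ref{p:red}.

\begin{theorem}\label{th:main}
Under Hypothesis~\ref{h:1}, and in particular under Hypothesis~\ref{h:2}, one of the following holds.
\begin{enumerate}
\item[\rm(i)] The origin is not an isolated critical point of $\cL_{\lambda^*}$.
\item[\rm(ii)] For small $r$ there is an integer $k$, $0\le k\le\cat_G(SV)$, such that for every $\lambda$ near $\lambda^*$,
$$m^-(\lambda)\ge k-\kappa(SV^-_\lambda),\qquad m^+(\lambda)\ge\kappa\bigl(S(V^-_\lambda\oplus V^0_\lambda)\bigr)-k.$$
Equation \eqref{e:1} has at least $m^-(\lambda)$ orbits of solutions with $\cL_\lambda<0$ and at least $m^+(\lambda)$ with $\cL_\lambda>0$. These orbits tend to $0$ as $\lambda\to\lambda^*$.
\end{enumerate}
In case {\rm(ii)}, any two parameters $\lambda,\lambda'$ near $\lambda^*$ with $V^0_\lambda=V^0_{\lambda'}=\{0\}$ together carry at least $|\kappa(SV^-_\lambda)-\kappa(SV^-_{\lambda'})|$ orbits of small nonzero solutions.
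\end{theorem}

\begin{proof}
If (i) fails, then $f_{\lambda^*}$ has no nonzero critical point in $\bar B_V(0,r)$ for small $r$. By Proposition~\ref{p:red}, $f_\lambda\to f_{\lambda^*}$ in $C^1$. So the critical points of $f_\lambda$, and the corresponding solutions, tend to $0$ as $\lambda\to\lambda^*$. Moreover $\nabla f_\lambda(z)=L_\lambda z+o(|z|)$ for each fixed $\lambda$. Hence $f_\lambda$ decreases along $V^-_\lambda$ and increases along $V^+_\lambda$. Apply Corollary~\ref{cor:fin} with $W=V^-_\lambda$ and with $W=V^-_\lambda\oplus V^0_\lambda$. The last assertion follows from the triangle inequality.
\end{proof}

\begin{corollary}\label{cor:full}
Assume Hypothesis~\ref{h:2}, or Hypothesis~\ref{h:1} with $\Lambda$ an open interval and $\dim H^-<\infty$. Suppose that $\nu_\lambda=0$ for $\lambda\ne\lambda^*$ near $\lambda^*$, and that $\mu_\lambda$ equals $\mu_{\lambda^*}$ on one side of $\lambda^*$ and $\mu_{\lambda^*}+\nu_{\lambda^*}$ on the other. If $0$ is an isolated critical point of $\cL_{\lambda^*}$, there is an integer $k\in[0,\cat_G(SV)]$ such that, for $\lambda$ near $\lambda^*$,
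$$m^+(\lambda)\ge\cat_G(SV)-k\ \text{ on the first side},\qquad m^-(\lambda)\ge k\ \text{ on the second}.$$
In particular \eqref{e:2} holds.
\end{corollary}

\begin{proof}
By \eqref{e:index}, $V^-_\lambda\oplus V^0_\lambda=\{0\}$ on the first side and $V^-_\lambda=V$ on the second. Use $\kappa(\emptyset)=\cat_G(SV)$ and $\kappa(SV)=0$.
\end{proof}

For finite groups the following values can be inserted in these results.

\begin{proposition}\label{p:finite}
Let $G$ be a nontrivial finite group.
\begin{enumerate}
\item[\rm(a)] If $G$ acts freely on $SV$, then $\kappa(SW)=\dim V-\dim W$ for every submodule $W$. In particular $\cat_G(SV)=\dim V$.
\item[\rm(b)] If $V^G=\{0\}$ and $\dim V\ge3$, then $\cat_G(SV)\ge3$.
\end{enumerate}
\end{proposition}

\begin{proof}
A categorical open cover with $m$ members and an invariant partition of unity give a $G$-map $u$ from $SV$ to a join of $m$ orbits of $\dot V$.

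(a) This join is a free complex of dimension $m-1$. Dold's theorem \cite{Do} excludes $G$-maps from an $(n-2)$-connected space to a free complex of dimension at most $n-2$. Hence $m\ge\dim V$. For $W\ne\{0\}$ the quotient $SW/G$ is a connected manifold of dimension $\dim W-1$, so $SW$ is covered by $\dim W$ relatively open categorical sets. Lemma~\ref{l:sub} gives $\dim V\le\dim W+\kappa(SW)$. It also gives $\kappa(SW)\le\dim W^\perp$, because $(SW,SW^\perp)$ spans.

(b) If $m=2$ were possible, the join would be a connected graph without fixed points. As $SV$ is simply connected, $u$ lifts to a map $\tilde u$ into the universal covering tree. Each $g\in G$ has a unique lift $\tilde g$ to the tree with $\tilde g\tilde u=\tilde ug$, and these lifts form an action. A finite group acting on a tree fixes a point, which is a contradiction.
\end{proof}

\subsection{Optimality}

Every pair of numbers in Corollary~\ref{cor:full} is attained, for every representation. The passage from a covering to a function in the proof is in the spirit of Takens \cite{Ta}.

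\begin{theorem}\label{th:sharp}
Let $V$ be any nonzero finite-dimensional orthogonal $G$-module, let $m=\cat_G(SV)$, and let $k\in\{0,\dots,m\}$. There is an invariant $\cL\in C^3(V,\R)$, positively homogeneous of degree $4$, such that $\cL_\lambda(u)=\cL(u)-\frac\lambda2|u|^2$ has no nonzero critical point for $\lambda=0$, and
$$(m^+(\lambda),m^-(\lambda))=\begin{cases}(m-k,\,0)&\text{for small }\lambda<0,\\(0,\,k)&\text{for small }\lambda>0.\end{cases}$$
No nonzero critical point lies at level $0$.
\end{theorem}

\begin{proof}
Let $U_1,\dots,U_m$ be a categorical open cover of $SV$, with a subordinate smooth invariant partition of unity $\beta_1,\dots,\beta_m$. By Sard's theorem and compactness, there are intervals $[a_i,b_i]\subset(0,1/m)$, $a_i<b_i$, such that for every nonempty index set $I$ the box $\prod_{i\in I}[a_i,b_i]$ consists of regular values of $(\beta_i)_{i\in I}$. Let $\vartheta_i:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,a_i]$ and to $0$ on $[b_i,\infty)$, with $\vartheta_i'<0$ in between. Put
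$$g_i=\vartheta_i\circ\beta_i,\qquad h=1+g_1+g_1g_2+\dots+g_1g_2\cdots g_m.$$

Let $\xi\in SV$. Some $\beta_i(\xi)$ is at least $1/m$, so there is a first index $i$ with $g_i(\xi)=0$. Then $\xi\in U_i$. The terms of $h$ containing $g_i$ have a minimum at $\xi$, so
$$dh(\xi)=\sum_{j<i}\alpha_j\,dg_j(\xi)\qquad\text{with all }\alpha_j>0.$$
Here $dg_j(\xi)=0$ if $g_j(\xi)=1$, and the remaining $dg_j(\xi)$ are linearly independent. Thus if $\xi$ is critical, then $g_j(\xi)=1$ for all $j<i$, and $h(\xi)=i$. So the critical values of $h$ lie in $\{1,\dots,m\}$, and the critical set at level $i$ lies in $U_i$.

Put $b=h-(m-k)-\frac12$ and $\cL(t\xi)=\frac14t^4b(\xi)$ for $t\ge0$ and $\xi\in SV$. A point $t\xi\ne0$ is critical for $\cL_\lambda$ exactly when $dh(\xi)=0$ and $t^2b(\xi)=\lambda$. At critical points of $h$ we have $b\ne0$, so there is no such point for $\lambda=0$. For $\lambda\ne0$ the critical value is $-\lambda^2/(4b(\xi))$. For $\lambda<0$ we obtain at most $m-k$ levels, all positive. For $\lambda>0$ we obtain at most $k$ levels, all negative. Each of these critical sets lies in a categorical cone $(0,\infty)\cdot U_i$. This gives the asserted numbers as upper bounds, and Corollary~\ref{cor:full} forces equality.
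\end{proof}

\begin{remark}
Theorem~\ref{th:sharp} concerns the count \eqref{e:m}. If $SV$ carries a smooth invariant function with exactly $\cat_G(SV)$ critical orbits, we can use it in place of $h$, and \eqref{e:2} is then attained by the number of orbits as well. This applies to Proposition~\ref{p:finite}(a), since a closed connected $d$-manifold has a smooth function with at most $d+1$ critical points \cite{Ta}. For other representations we do not determine the least possible number of orbits. Nor do we claim that Theorem~\ref{th:main} is optimal for every partial change of the Morse index.
\end{remark}

\subsection{Comparisons with earlier results}

\begin{comparison}[with \cite{Lu1,Lu2}]
For trivial $G$ we have $\cat_G(SV)=2$. The cases $k=1$ and $k\in\{0,2\}$ of Corollary~\ref{cor:full} give alternatives (ii) and (iii) of \cite[Theorem 4.2]{Lu1}. Here $X$ may be any dense subspace, and the dependence on $\lambda$ may be nonlinear. In the same setting, \cite[Theorem 5.9]{Lu1} treats $G=\mathbb Z_2$ and $S^1$. The signs of the critical values for these two groups are given in \cite{Lu2}. That note also gives an alternative with two orbits for general $G$, under topological conditions on the first orbit.

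The proofs of \cite[Theorems 5.12, 6.6]{Lu1} use other reductions. They lead to invariant $C^2$ functions on a ball in $V$, continuous in $\lambda$ for the $C^1$ norm, whose Hessians at $0$ are positive definite on one side of $\lambda^*$ and negative definite on the other. Corollary~\ref{cor:fin} applies to them. So in both theorems $\ell(SV)$ can be replaced by $\cat_G(SV)$, and the assumption $V^G=\{0\}$ can be dropped. For $G=\mathbb Z_p$ with $p$ an odd prime, this doubles the bound $\frac12\dim V$ recorded in \cite[Remark 5.14]{Lu1}. (For these groups compare the refined lengths in \cite{Ba}.)
\end{comparison}

\begin{comparison}[with \cite{BC,Ba}]
A length $\ell$ used to count orbits is subadditive, does not decrease under $G$-maps, and is at most $1$ on each orbit in $\dot V$. Hence $\ell(SV)\le\sum\ell(A_i)$ whenever $(A_i)$ spans. In particular $\ell(SV)\le\cat_G(SV)$.

In case (ii) of Theorem~\ref{th:main}, take nondegenerate parameters $\lambda,\lambda'$ near $\lambda^*$. Start from the spanning pair $(SV^-_{\lambda'},SV^+_{\lambda'})$, apply Theorem~\ref{th:fin}(a) to $f_{\lambda'}$, and then (b) to $f_\lambda$. This gives
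$$m^+(\lambda)+m^-(\lambda')\ge\ell(SV)-\ell(SV^-_\lambda)-\ell(SV^+_{\lambda'}),$$
and hence the estimate of Bartsch and Clapp as stated in \cite[Theorem 5.11]{Lu1}. The same argument proves it with $\cat$ in place of $\ell$.

The category can exceed every such length, whatever cohomology theory is used. Let $G=A_5$ act on its irreducible module $V$ of dimension $5$. Its character takes the values $5,1,-1,0$ on elements of order $1,2,3,5$. Consequently the isotropy groups on $SV$ are conjugate to
$$1,\quad\mathbb Z_2,\quad K_4=\mathbb Z_2^2,\quad K_6=S_3,\quad K_{10}=\text{the dihedral group of order }10,$$
with fixed spaces of dimensions $5,3,2,1,1$. The last three are maximal isotropy groups. If $K$ is one of them, a categorical set meeting $SV^K$ deforms into an orbit of type $G/K$. One such set cannot contain all of $SV^K$. Indeed, for $K_4$ the circle $SV^K$ would deform within $\dot V^K$ into a finite set. For the self-normalizing groups $K_6$ and $K_{10}$, two opposite points would deform within $\dot V^K$ to a single point. So $\cat_G(SV)\ge6$.

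On the other hand, let $Z$ be the join of $G/K_6$, $G/K_{10}$ and three copies of $G/K_4$. For each isotropy group $K$, the set $Z^K$ is a join of at least $\dim V^K$ nonempty sets, and so is $(\dim V^K-2)$-connected. A $G$-map $SV\to Z$ can therefore be built cell by cell, and $\ell(SV)\le5$. For $G^j$ acting on $V^j$, the same count and the join of these maps give category at least $6j$ and length at most $5j$. Thus the difference between the two bounds is unbounded.
\end{comparison}

\appendix
\section{Appendix:\quad The finite-dimensional reduction}

We use the saddle point reduction of Amann \cite{Am}, in a local form with parameters. Let $\Pi$ be the orthogonal projection of $H$ onto $V^\perp$.

\begin{proposition}\label{p:red}
Under Hypothesis~\ref{h:1} there are $r,\rho>0$, a neighborhood $\Lambda_0$ of $\lambda^*$, and equivariant maps $\psi_\lambda:\bar B_V(0,r)\to B_{V^\perp}(0,\rho)$, $\lambda\in\Lambda_0$, jointly continuous and with $\psi_\lambda(0)=0$, such that:
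\begin{enumerate}
\item[\rm(a)] The functions $f_\lambda(z)=\cL_\lambda(z+\psi_\lambda(z))$ belong to $\mathcal C_r$, and $f_\lambda\to f_{\lambda^*}$ in $C^1$ as $\lambda\to\lambda^*$.
\item[\rm(b)] The map $z\mapsto z+\psi_\lambda(z)$ is a bijection from the critical points of $f_\lambda$ onto those of $\cL_\lambda$ in $\bar B_V(0,r)+\bar B_{V^\perp}(0,\rho)$.
\item[\rm(c)] The operator $L_\lambda$ of Section~\ref{s:4} is well defined, self-adjoint and equivariant, and $\nabla f_\lambda(z)=L_\lambda z+o(|z|)$. If $\dim H^-<\infty$, then \eqref{e:index} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\rho$ and $\Lambda_0$ so that (H3) holds on $\bar B_V(0,\rho)+\bar B_{V^\perp}(0,\rho)\subset U$. Take $r<\rho/2$ small and shrink $\Lambda_0$ so that $\|\nabla\cL_\lambda(z)\|<a\rho$ for $z\in\bar B_V(0,2r)$. For such $z$, the map $F(w)=J\Pi\nabla\cL_\lambda(z+w)$ is continuous and strongly monotone on $\bar B_{V^\perp}(0,\rho)$.

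A continuous monotone map $F$ on a closed ball of a Hilbert space admits a point $w$ with $(F(w),w'-w)\ge0$ for all $w'$ in the ball \cite{HS}. Taking $w'=0$ gives $a\|w\|\le\|F(0)\|<a\rho$. So $w$ is interior and $F(w)=0$. Call it $\psi_\lambda(z)$. By (H3),
\begin{equation}\label{e:apriori}
a\|w-\psi_\lambda(z)\|\le\|\Pi\nabla\cL_\lambda(z+w)\|\qquad\text{for all }w\in\bar B_{V^\perp}(0,\rho).
\end{equation}
This gives uniqueness, $\psi_\lambda(0)=0$ and, with (H1), joint continuity. Uniqueness gives equivariance.

Fix $\lambda$, and let $\psi^\pm$ be the components of $\psi_\lambda$ in $H^\pm$. By (H3), $\cL_\lambda$ is convex along $H^+$ and concave along $H^-$. For $z'$ near $z$ and $w=\psi^+(z)+\psi^-(z')$ we therefore have
$$f_\lambda(z')-f_\lambda(z)\le\cL_\lambda(z'+w)-\cL_\lambda(z+w)=(\nabla\cL_\lambda(z+\psi_\lambda(z)),z'-z)+o(|z'-z|).$$
The choice $w=\psi^+(z')+\psi^-(z)$ gives the reverse inequality. Hence $\nabla f_\lambda(z)=\nabla\cL_\lambda(z+\psi_\lambda(z))$, which is jointly continuous. Since $\bar B_V(0,r)$ is compact, (a) and (b) follow.

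By (H2) and (H3), $(B_\lambda w,Jw)\ge a\|w\|^2$ on $V^\perp$. So $\Pi B_\lambda$ is invertible on $V^\perp$ by the Lax--Milgram lemma, and $\Psi_\lambda$ and $L_\lambda$ are well defined. They are equivariant because $B_\lambda$ is. The decomposition $H=({\rm id}+\Psi_\lambda)V\oplus V^\perp$ is orthogonal for the form of $B_\lambda$. On the first summand this form is that of $L_\lambda$, which is thus self-adjoint. On the second it is nondegenerate, positive on $H^+$ and negative on $H^-$. This proves \eqref{e:index}.

Finally let $t\to0+$ and $z'\to z$ in $V$. Apply \eqref{e:apriori} at $tz'$ with $w=t\Psi_\lambda z$. By (H2) we get $\psi_\lambda(tz')/t\to\Psi_\lambda z$, and then $\nabla f_\lambda(tz')/t\to L_\lambda z$. As $SV$ is compact, this is the asserted expansion.
\end{proof}

The coercivity argument below follows the proof of \cite[Theorem A.3]{Lu1}.

\begin{proposition}\label{p:Lu}
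Hypothesis~\ref{h:2} implies Hypothesis~\ref{h:1}, with $\dim H^-<\infty$.
\end{proposition}

\begin{proof}
Condition (H1) is clear. For $x\in U\cap X$ put $B_\lambda(x)=P(x)+Q(x)-\lambda\widehat\cL''(x)$, and let $B_\lambda=B_\lambda(0)$. By the uniform boundedness principle, $\|P(x_i)\|$ is bounded along every sequence $x_i\to0$. So $\|B_\lambda(x)\|\le M$ for small $x$ and bounded $\lambda$. By the mean value inequality and the density of $X$, the map $\nabla\cL_\lambda$ is Lipschitz near $0$. Together with G\^ateaux differentiability at $0$, this gives the limit in (H2). Also $B_{\lambda^*}=P(0)+Q_*$ with $Q_*$ compact, so $V$ and $H^-$ are finite-dimensional.

We claim that for some $a>0$ and all $(\lambda,x)$ near $(\lambda^*,0)$,
\begin{equation}\label{e:def}
\pm(B_\lambda(x)w,w)\ge a\|w\|^2\qquad\text{for }w\in H^\pm.
\end{equation}
On the finite-dimensional space $H^-$ this follows from strong convergence. If it fails on $H^+$, there are $(\lambda_i,x_i)\to(\lambda^*,0)$ and unit vectors $w_i\rightharpoonup w$ in $H^+$ with $\limsup(B_{\lambda_i}(x_i)w_i,w_i)\le0$. But
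\begin{align*}
(B_{\lambda_i}(x_i)w_i,w_i)&=(P(x_i)(w_i-w),w_i-w)+(P(x_i)w,2w_i-w)+(Q_*w_i,w_i)+o(1)\\
&\ge C_0(1-\|w\|^2)+(B_{\lambda^*}w,w)+o(1),
\end{align*}
and the constant on the right is positive. This proves \eqref{e:def}.

By symmetry of $B_\lambda(x)$, \eqref{e:def} yields $(B_\lambda(x)w,Jw)\ge a\|w\|^2$ on $V^\perp$. Let $u,u'$ be small with $w=u-u'\in V^\perp$. Approximate them by $u_i,u_i'\in X$, and put $w_i=u_i-u_i'$. For some $x_i$ on the segment between $u_i$ and $u_i'$,
$$(\nabla\cL_\lambda(u_i)-\nabla\cL_\lambda(u_i'),Jw)=(B_\lambda(x_i)w_i,Jw)\ge a\|w\|^2-M\|w_i-w\|\|w\|.$$
Letting $i\to\infty$ gives (H3).
\end{proof}

\end{document}
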